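\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Central Limit Theorem under Sublinear Expectations in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In classical probability, the law of large numbers (LLN) and the central limit theorem (CLT) are insensitive to the dimension. For centered i.i.d.\ vectors in $\R^d$ with $E|X_1|^3\le 1$, and a test function with third derivative bounded by one, Lindeberg's method bounds the error in the CLT by $Cn^{-1/2}$, whatever $d$ may be.

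Peng \cite{P07,P08} extended both theorems to sublinear expectations. There the law of each summand may be selected from a given family in view of the past, and the limit in the CLT is the $G$-normal distribution. Error bounds were obtained in \cite{FPSS,Song,Kry,HL,BJKL}, and recently one of order $(1+\log n)/\sqrt n$ in \cite{Song26}. These results concern a fixed dimension. Their usual tool is a smooth solution, or approximate solution, of the $G$-heat equation, and the available estimates for it are not uniform in $d$. Model uncertainty, however, matters most when there are many risk factors, so one wants to know whether the theorem survives when $d$ is large compared with $n$. A multivariate bound by dimension-free methods is listed as an open direction in \cite{Sey}. The classical high-dimensional theory does not apply. It treats independent summands \cite{CCK}, or martingales whose total conditional covariance is nearly known in advance \cite{BO,CMU}. Under a sublinear expectation that covariance fluctuates at order one.

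This paper determines when the theorem holds uniformly in the dimension. Suppose that the possible covariances lie in the convex hull of $K$ matrices of trace at most one. For smooth test functions we prove that, in every dimension, the error is at most a constant times
\[
\gamma(n,K)=\min\Big\{1,\ \frac{\log\log(Kn)}{\log n}\Big\},
\]
and that this order is attained whenever $K\ge n^2$ (Theorems \ref{thm-clt} and \ref{thm-low}). Thus \emph{the CLT holds uniformly in the dimension if and only if $\log K\le n^{o(1)}$}. For vectors with uncorrelated coordinates, the condition is $\log d\le n^{o(1)}$. With no restriction on the covariances, the theorem fails already for $d=2n^2$. A polynomial rate returns when there are only a few laws (Theorem \ref{thm-few}).

The proof of Theorem \ref{thm-clt} uses no regularity theory. We split the sum into layers according to how heavily its directions are used. If one layer is removed, the layers below it lie in a random subspace of small dimension, and the layers above it can be replaced by a Gaussian vector. There are about $1/\gamma$ layers, so most of them have variance $O(\gamma)$. The lower bound comes from a martingale that records its own past with error-correcting codes.

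Several ingredients are borrowed. The search for an empty scale is modeled on regularity lemmas \cite{Tao}. We use Maurey's sampling method, the Rademacher--Menshov decomposition, matrix concentration \cite{Tropp}, entropy bounds for selection bias \cite{RZ}, and Krylov's smoothing of value functions \cite{Kry}.

Throughout, $c$ and $C$ denote positive absolute constants. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm.

\section{Sublinear expectations}

We follow \cite{P19}. Let $\mathcal H$ be a linear space of functions on a set $\Omega$, stable under composition with locally Lipschitz functions of polynomial growth.

\begin{definition}
A \textbf{sublinear expectation} $\EE$ is a monotone, subadditive and positively homogeneous functional on $\mathcal H$ that preserves constants. Random vectors $X_1,X_2,\dots$ in $\R^d$ are \textbf{i.i.d.}\ if, for all $i$ and all bounded Lipschitz $f$,
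\[
\EE[f(X_1,\dots,X_{i+1})]=\EE\big[\EE[f(x,X_1)]_{x=(X_1,\dots,X_i)}\big].
\]
We write $S_n=X_1+\dots+X_n$. A vector $X$ is \textbf{centered} if $\EE[p\cdot X]=0$ for all $p\in\R^d$.
\end{definition}

Let $X$ be centered with $\EE[|X|^3]\le3$. Then there is a convex, weakly compact set $\Theta$ of centered probability measures, with third moments at most $3$, such that
\[
\EE[f(X)]=\max_{\mu\in\Theta}\int f\,d\mu
\]
for all $f$ of at most quadratic growth. Conversely, every such set is realized by an i.i.d.\ sequence; see \cite{DHP,P19}. The covariance matrices of the members of $\Theta$ form a convex compact set $\Gamma$. It determines, and is determined by,
\[
G(A)=\tfrac12\EE[AX\cdot X]=\tfrac12\max_{\Sigma\in\Gamma}\tr(A\Sigma).
\]

\begin{definition}
The vector $X$ has \textbf{complexity at most $K$} if it is centered, $\EE[|X|^3]\le3$, and $\Gamma$ is contained in the convex hull of $K$ positive semidefinite matrices $\Sigma^1,\dots,\Sigma^K$ of trace at most one.
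\end{definition}

The number $3$ is only a normalization.

\begin{remark}\label{rem-diag}
Let $X$ be centered, with $\EE[|X|^2]\le1$ and $\EE[|X|^3]\le3$. If $\Theta$ is the convex hull of $K$ laws, the complexity is at most $K$. If the coordinates are uncorrelated, that is, $\EE[\pm X^iX^j]=0$ for $i\ne j$, then $\Gamma$ lies in the convex hull of $0$ and the matrices $e_ie_i^T$. The complexity is then at most $d+1$, however complicated $\Theta$ is.
\end{remark}

We use $E$ for an ordinary expectation and $E_t$ for conditional expectation in a filtration $(\FF_t)$. Given a finite family of laws $(\mu_a)$, a \textbf{strategy} is a filtered probability space with adapted vectors $X_t$ and $\FF_{t-1}$-measurable actions $a_t$, such that $X_t$ has conditional law $\mu_{a_t}$ given $\FF_{t-1}$.

\begin{proposition}\label{prop-dp}
Put $Tf(x)=\max_{\mu\in\Theta}\int f(x+y/\sqrt n)\,\mu(dy)$, and let $\varphi$ be bounded and Lipschitz. Then $\EE[\varphi(S_n/\sqrt n)]=T^n\varphi(0)$. This number dominates $E\varphi(S_n/\sqrt n)$ for every adapted sequence with conditional laws in $\Theta$. If $\Theta$ is the convex hull of a finite family, some strategy attains it.
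\end{proposition}

\begin{proof}
The formula follows by iterating the definition of independence. The process $T^{n-t}\varphi(S_t/\sqrt n)$ is a supermartingale. It is a martingale if a maximizing law is selected at each step.
\end{proof}

\section{Law of Large Numbers}

Peng's proof of the LLN \cite{P07} gives $\EE[|S_n/n|^2]\le\EE[|X_1|^2]/n$ for centered i.i.d.\ vectors in every dimension. We need two companions of this estimate. The first is a form of Burkholder's inequality.

\begin{proposition}\label{prop-mom}
Let $\eta_t$ be martingale differences in $\R^d$ with $E_{t-1}|\eta_t|^2\le1/n$ and $E_{t-1}|\eta_t|^3\le3n^{-3/2}$. Then
\[
E|\eta_1+\dots+\eta_k|^3\le12(k/n)^{3/2}.
\]
\end{proposition}

\begin{proof}
Sum the inequality $|x+y|^3\le|x|^3+3|x|\,x\cdot y+3(|x|+|y|)|y|^2$ along the martingale, and use $E|\eta_1+\dots+\eta_t|\le\sqrt{k/n}$ for $t\le k$.
\end{proof}

The second is an LLN for a martingale that is selected after the whole path has been seen. It combines the idea of \cite{RZ} with an exponential inequality of the kind used in \cite{Cat}.

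\begin{proposition}\label{prop-sel}
Let $Z$ be a random variable with finitely many values and Shannon entropy $H(Z)$. For each value $z$, let $x_t(z)$ be real martingale differences. Let $\lambda>0$, $r\ge1$ and $1\le s\le2$, and put $V_t(z)=E_{t-1}|x_t(z)|^s$. Then
\[
\Big|E\sum_tx_t(Z)\Big|\le\frac{H(Z)}{\lambda}+\lambda^{r-1}E\sum_t|x_t(Z)|^r+\lambda^{s-1}E\sum_tV_t(Z).
\]
\end{proposition}

\begin{proof}
For every real $x$ we have $\exp(x-|x|^r)\le1+x+|x|^s$. Indeed, for $|x|\le1$ this follows from $e^x\le1+x+x^2$, and for $|x|\ge1$ the number $1$ separates the two sides. Hence
\[
\mathcal E(z)=\exp\sum_t\big(\lambda x_t(z)-|\lambda x_t(z)|^r-\lambda^sV_t(z)\big)
\]
has expectation at most one. If $\pi$ is the law of $Z$, then $E[\pi(Z)\mathcal E(Z)]\le\sum_z\pi(z)E\mathcal E(z)\le1$. Jensen's inequality gives $E\log\mathcal E(Z)\le H(Z)$. Apply this to $x_t$ and to $-x_t$.
\end{proof}

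\section{Central Limit Theorem}

\begin{definition}
A vector $\xi$ is \textbf{$G$-normal} under a sublinear expectation $\widetilde\EE$ if, for each bounded Lipschitz $\varphi$, the function $u(t,x)=\widetilde\EE[\varphi(x+\sqrt t\,\xi)]$ is the viscosity solution of
\[
\partial_tu=G(D^2u),\qquad u(0,\cdot)=\varphi .
\]
\end{definition}

We recall some facts from \cite{P19}. The vector $\xi$ is centered and has covariance set $\Gamma$. It has the same distribution as $n^{-1/2}$ times a sum of $n$ i.i.d.\ copies of itself. Also $\widetilde\EE[(p\cdot\xi)^4]=3\max_\Gamma(p\cdot\Sigma p)^2$. If the traces in $\Gamma$ are at most one, then $|x|^4+6t|x|^2+3t^2$ is a supersolution of the equation. Therefore $\widetilde\EE[|\xi|^4]\le3$ and $\widetilde\EE[|\xi|^3]\le3$.

For $\varphi\in C^k(\R^d)$, let $[\varphi]_k$ be the supremum of the absolute values of its $k$th derivatives along unit vectors. Put
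\[
\TT_n=\{\varphi\in C^3:\ [\varphi]_0,[\varphi]_1,[\varphi]_2\le1,\ [\varphi]_3\le\log n\}.
\]
For $n\ge3$ this class contains the unit ball $\TT=\{\varphi:[\varphi]_k\le1,\ 0\le k\le3\}$.

We can now state the main theorem.

\begin{theorem}\label{thm-clt}
(Central Limit Theorem) Let $d\ge1$ and $n\ge3$. Let $X_1,X_2,\dots$ be i.i.d.\ vectors in $\R^d$ of complexity at most $K$, and let $\xi$ be $G$-normal with $G(A)=\frac12\EE[AX_1\cdot X_1]$. Then
\[
\sup_{\varphi\in\TT_n}\Big|\EE\Big[\varphi\Big(\frac{S_n}{\sqrt n}\Big)\Big]-\widetilde\EE[\varphi(\xi)]\Big|\le C\gamma(n,K).
\]
The constant is absolute, and no nondegeneracy is assumed.
\end{theorem}

\subsection*{Reduction to finite families}

Fix $\varphi\in\TT_n$. The vector $\xi$ also has complexity at most $K$ and is a normalized sum of $n$ copies of itself. So it suffices to compare $T^n\varphi(0)$ for two sets $\Theta,\Theta'$ with the same covariance set.

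Both sets are totally bounded in the Wasserstein distance $W_1$. Replacing them by finite subsets that are $\varepsilon$-dense changes the two values by at most $\varepsilon\sqrt n$. To each law in one subset we add a law of the same covariance in the other. We may therefore consider two finite families $(\mu_a)$ and $(\mu'_a)$, where $\mu_a$ and $\mu'_a$ have the same covariance
\[
\Sigma(a)=\sum_{k=1}^Kf_a(k)\Sigma^k
\]
and $f_a$ is a probability vector. Let $V$ and $V'$ be the suprema of $E\varphi(S_n/\sqrt n)$ over the strategies of the two families.

Set
\[
L=\lceil\log(Kn)\rceil,\qquad B=L^4,\qquad q_j=L^{14j},
\]
and let $J$ be the largest integer with $q_{J+1}\le n^{1/6}$. If $J<5$, then $\gamma(n,K)\ge c$ and there is nothing to prove. Otherwise $1/L\le1/J\le C\gamma(n,K)$, and it is enough to show that
\begin{equation}\label{eq-goal}
|V-V'|\le C/J .
\end{equation}

\subsection*{The layers}

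Fix an orthonormal eigenbasis of each $\Sigma^k$. Let $\mathcal V$ consist of $0$ and those basis vectors whose eigenvalue is at least $1/n$. There are at most $Kn$ of the latter. We can write
\[
\Sigma(a)=\sum_{v\in\mathcal V}p_a(v)\,vv^T+\Sigma^\circ(a),\qquad0\le\Sigma^\circ(a)\le I/n,
\]
with $p_a$ a probability on $\mathcal V$.

We attach to step $t$ of a strategy two $\FF_t$-measurable marks. The first is a vector $v_t$ with conditional law $p_{a_t}$. The second is a level $\ell_t\in\{1,\dots,J,\infty\}$ with conditional probabilities $P(\ell_t\le j)=q_j/n$ for $j\le J$. Given $\FF_{t-1}$, the variables $X_t,v_t,\ell_t$ are independent. Actions may depend on earlier marks. By Proposition \ref{prop-dp}, this does not change $V$ or $V'$.

Until Lemma \ref{lem-fin}, fix one strategy of either family. For $1\le j\le J$ and $1\le t\le n+1$, let $P^j_t$ be the orthogonal projection onto
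\[
\operatorname{span}\{v_s:\ s<t,\ \ell_s\le j\}.
\]
These projections are predictable and increase in $j$ and in $t$. Their rank is at most $N_j=\#\{s\le n:\ell_s\le j\}$, and $EN_j=q_j$. Write $\Sigma_t=\Sigma(a_t)$ and
\[
S=\frac1{\sqrt n}\sum_{t=1}^nX_t,\qquad S^{\le j}=\frac1{\sqrt n}\sum_{t=1}^nP_t^jX_t,\qquad S^{>j}=S-S^{\le j}.
\]
For $2\le j\le J$, the $j$th layer is $M_j=S^{\le j}-S^{\le j-1}$. Its variance satisfies
\begin{equation}\label{eq-m}
m_j:=E|M_j|^2=\frac1nE\sum_t\tr\big((P_t^j-P_t^{j-1})\Sigma_t\big),\qquad\sum_{j=2}^Jm_j\le1 .
\end{equation}

A heavily used direction is soon sampled. Consequently $S^{>j}$ has little variance in any one direction.

\begin{lemma}\label{lem-op}
Let $A^j=\frac1n\sum_t(I-P_t^j)\Sigma_t(I-P_t^j)$. Then $(E\|A^j\|^3)^{1/3}\le CL/q_j$.
\end{lemma}

\begin{proof}
The vectors $w_t=1_{\{\ell_t\le j\}}(I-P^j_t)v_t$ are mutually orthogonal and have norm at most one. Thus $Y_t=w_tw_t^T$ satisfies $\sum_tY_t\le I$. With $\bar A=\sum_tE_{t-1}Y_t$ we have
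\[
A^j\le\bar A/q_j+I/n .
\]
We estimate $\bar A$ on the span of $\mathcal V$, whose dimension is at most $Kn$. Since $0\le Y_t\le I$,
\[
\log E_{t-1}e^{-Y_t}\le E_{t-1}e^{-Y_t}-I\le-\tfrac12E_{t-1}Y_t .
\]
Lieb's concavity theorem gives $E\tr e^{H+Y}\le\tr e^{H+\log Ee^Y}$ for a fixed symmetric $H$ and a random symmetric $Y$ \cite[Corollary 3.3]{Tropp}. Hence
\[
\tr\exp\sum_{s\le t}\big(\tfrac12E_{s-1}Y_s-Y_s\big)
\]
is a supermartingale. It follows that $Ee^{\|\bar A\|/2}\le eKn$, which proves the lemma.
\end{proof}

\subsection*{Gaussian replacement above a missing layer}

Divide $\{1,\dots,n\}$ into consecutive nonempty intervals $I_1,\dots,I_B$ of length at most $2n/B$. After the strategy has been played, and conditionally on $\FF_n$, draw independent triples $(\tau_b,\kappa_b,g_b)$ as follows. The time $\tau_b$ is uniform in $I_b$, the index $\kappa_b$ has law $f_{a_{\tau_b}}$, and $g_b$ has law $N(0,\Sigma^{\kappa_b})$. Put
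\[
\Xi^j_b=\sqrt{|I_b|/n}\,(I-P^j_{\tau_b})g_b,\qquad\Xi^j=\sum_{b=1}^B\Xi_b^j .
\]
The conditional law of $\Xi^j$ given $\FF_n$ depends only on the actions and the marks.

\begin{lemma}\label{lem-gap}
Let $2\le j\le J-1$. Let $Y$ be an $\FF_n$-measurable vector in the range of $P^{j-1}_{n+1}$, with $E|Y|^2\le1$. Then
\[
\big|E\varphi(Y+S^{>j})-E\varphi(Y+\Xi^{j-1})\big|\le C\,(m_j+m_{j+1}+1/L).
\]
\end{lemma}

\begin{proof}
Write $R_t=I-P_t^{j-1}$, $R'_t=I-P^j_t$ and $\Xi_b=\Xi_b^{j-1}$. Put
\[
\eta_t=R'_tX_t/\sqrt n,\qquad\Delta_b=\sum_{t\in I_b}\eta_t,
\]
so that $S^{>j}=\sum_b\Delta_b$.

\emph{Step 1: a short description of the future.} Let $\mathcal R$ be the list of pairs $(s,v_s)$ with $\ell_s\le j-1$. It determines all the projections $P_t^{j-1}$ and an orthonormal basis of the range of $P_{n+1}^{j-1}$. Round the coordinates of $Y$ in this basis toward zero, to multiples of $1/n$. Call the result $\hat Y$, and set $\hat Y=0$ if $|Y|>n$. Since $E|Y-\hat Y|\le2/\sqrt n$, we may replace $Y$ by $\hat Y$.

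Fix $b$, and let
\[
Z=\big(\mathcal R,\ \hat Y,\ (\tau_{b'},\kappa_{b'})_{b'>b}\big).
\]
Given $N_{j-1}=N$, this variable has at most $\big(n(Kn+1)\cdot3n^2\big)^N(nK)^B$ values. As $B\le q_{j-1}$, we get
\begin{equation}\label{eq-H}
H(Z)\le CLq_{j-1}.
\end{equation}
Conditionally on $\FF_n$, $Z$ and the $b$th triple, the vector $\Xi_{>b}=\sum_{b'>b}\Xi_{b'}$ is centered Gaussian. Its covariance is a function of $Z$. For each value $z$ of $Z$, let $\varphi_z(x)$ be the average of $\varphi(\hat y+x+\,\cdot\,)$ over this Gaussian law, where $\hat y$ is the corresponding value of $\hat Y$. Then $\varphi_z\in\TT_n$.

\emph{Step 2: replacement of one block.} With $\Delta_{<b}=\sum_{b'<b}\Delta_{b'}$, put
\begin{align*}
D_b&=E\varphi(\hat Y+\Delta_{<b}+\Delta_b+\Xi_{>b})-E\varphi(\hat Y+\Delta_{<b}+\Xi_b+\Xi_{>b})\\
&=E\varphi_Z(\Delta_{<b}+\Delta_b)-E\varphi_Z(\Delta_{<b}+\Xi_b).
\end{align*}
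The difference to be estimated is $\sum_bD_b$. Let
\[
p_z=D\varphi_z(\Delta_{<b}),\qquad Q_z=D^2\varphi_z(\Delta_{<b}).
\]
For fixed $z$, these are known at the start of $I_b$, and $|p_z|,\|Q_z\|\le1$. Given $\FF_n$ and $Z$, the vector $\Xi_b$ is centered with covariance $\frac1n\sum_{t\in I_b}R_t\Sigma_tR_t$. Moreover $E|\Xi_b|^3+E|\Delta_b|^3\le CB^{-3/2}$, by Proposition \ref{prop-mom}.

Let $W_t=\sum_{s\in I_b,\,s\le t}\eta_s$. For $t\in I_b$, define the martingale differences
\[
x_t(z)=(p_z+Q_zW_{t-1})\cdot\eta_t,\qquad y_t(z)=\tfrac12\Big(Q_z\eta_t\cdot\eta_t-\tfrac1n\tr(Q_zR_t'\Sigma_tR_t')\Big).
\]
Taylor's formula and $[\varphi]_3\le L$ give
\begin{equation}\label{eq-Db}
|D_b|\le\Big|E\sum_{t\in I_b}x_t(Z)\Big|+\Big|E\sum_{t\in I_b}y_t(Z)\Big|+E\|U_b\|_1+CLB^{-3/2},
\end{equation}
where
\[
U_b=\frac1n\sum_{t\in I_b}(R_t\Sigma_tR_t-R'_t\Sigma_tR'_t).
\]
The last terms in (\ref{eq-Db}) add up to $C/L$.

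\emph{Step 3: the martingale terms.} Number the steps of $I_b$ from one. Each $W_{t-1}$ is a sum of at most $1+\log_2n$ increments $W_{\mathcal D}=\sum_{s\in\mathcal D}\eta_s$ over dyadic intervals $\mathcal D$. Every partial sum of the matrices $\frac1nR'_t\Sigma_tR'_t$ is at most $A^j$. Therefore, on every path and for every $z$,
\[
\sum_{t\in I_b}E_{t-1}x_t(z)^2\le2\|A^j\|\Big(1+(1+\log_2n)\sum_{\mathcal D}|W_{\mathcal D}|^2\Big).
\]
By Proposition \ref{prop-mom}, the $L^{3/2}$ norm of $\sum_{\mathcal D}|W_{\mathcal D}|^2$ is at most $C\sum_{\mathcal D}|\mathcal D|/n\le CL$. By H\"older's inequality and Lemma \ref{lem-op}, the right side above has expectation at most $CL^3/q_j$. We also have the bounds
\[
|x_t(z)|\le(1+|W_{t-1}|)|\eta_t|,\qquad|y_t(z)|\le|\eta_t|^2+1/n,
\]
which do not depend on $z$.

Apply Proposition \ref{prop-sel} with $\lambda=L^6q_{j-1}\le n^{1/6}$. Take $(r,s)=(3,2)$ for $x_t$, and $r=s=3/2$ for $y_t$. By (\ref{eq-H}), the first two terms in (\ref{eq-Db}) are at most
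\[
C\Big(\frac{Lq_{j-1}}\lambda+\frac{\lambda L^3}{q_j}+\frac{\lambda^2}{\sqrt n}\Big)\le\frac C{L^5}.
\]
Their sum over the $B=L^4$ blocks is at most $C/L$.

\emph{Step 4: the covariance term.} Put $\Pi=P^j-P^{j-1}$, $\Pi'=P^{j+1}-P^j$ and $R''=I-P^{j+1}$, omitting the index $t$. Then
\[
R\Sigma R-R'\Sigma R'=\Pi\Sigma\Pi+\Pi\Sigma\Pi'+\Pi'\Sigma\Pi+\Pi\Sigma R''+R''\Sigma\Pi .
\]
The first three terms have total trace norm at most $2\tr(\Pi\Sigma)+\tr(\Pi'\Sigma)$. By (\ref{eq-m}), they contribute at most $2m_j+m_{j+1}$ to $\sum_bE\|U_b\|_1$.

For the remaining terms, write $\frac1n\sum_{t\in I_b}\Pi_t\Sigma_tR_t''=F_1F_2^T$. Here $F_1$ and $F_2$ are the rows of blocks $\Pi_t\Sigma_t^{1/2}/\sqrt n$ and $R''_t\Sigma_t^{1/2}/\sqrt n$, $t\in I_b$. The matrix $F_1$ has rank at most $N_j$ and Hilbert--Schmidt norm at most one, while $\|F_2\|^2\le\|A^{j+1}\|$. Hence
\[
E\|F_1F_2^T\|_1\le E\sqrt{N_j\|A^{j+1}\|}\le C\sqrt{Lq_j/q_{j+1}}=CL^{-13/2}.
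\]
The sum over the blocks is again at most $C/L$.
\end{proof}

\subsection*{Conclusion of the proof}

For $2\le i\le J-2$, the bound $[\varphi]_2\le1$ gives
\[
\big|\varphi(S)-\varphi(S-M_i)-\varphi(S-M_{i+1})+\varphi(S-M_i-M_{i+1})\big|\le|M_i|\,|M_{i+1}|.
\]
The last three arguments of $\varphi$ are
\[
S^{\le i-1}+S^{>i},\qquad S^{\le i}+S^{>i+1},\qquad S^{\le i-1}+S^{>i+1}.
\]
Lemma \ref{lem-gap} applies to each of them. Define
\[
\Psi=\frac1{J-3}\sum_{i=2}^{J-2}\Big(\varphi(S^{\le i-1}+\Xi^{i-1})+\varphi(S^{\le i}+\Xi^i)-\varphi(S^{\le i-1}+\Xi^i)\Big).
\]
Averaging over $i$ and using (\ref{eq-m}), we obtain
\begin{equation}\label{eq-Psi}
|E\varphi(S)-E\Psi|\le C/J
\end{equation}
for \emph{every} strategy of either family. The new payoff involves the summands only through a small number of coordinates.

\begin{lemma}\label{lem-fin}
The suprema of $E\Psi$ over the strategies of the two families differ by at most $C/L$.
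\end{lemma}

\begin{proof}
Let $h_t=(a_s,v_s,\ell_s)_{s\le t}$ be the history of actions and marks, and put $r=q_{J+1}$. For each $j$, orthonormalize the vectors $v_s$ with $\ell_s\le j$ in their order of appearance. This gives a list $e^j_1,e^j_2,\dots$, which we complete by zeros. Define $y_t\in\R^{rJ}$ by
\[
y_t(j,i)=\frac1{\sqrt n}\sum_{s\le t}e_i^j\cdot P_s^jX_s,\qquad j\le J,\ i\le r .
\]
A vector $e_i^j$ created at step $s$ or later is orthogonal to the range of $P_s^j$. Thus
\[
y_t=y_{t-1}+F(h_{t-1})X_t/\sqrt n
\]
for linear maps $F(h)$ of norm at most $\sqrt J$.

In the definition of $\Psi$, replace each $S^{\le j}$ by $\sum_{i\le r}y(j,i)e_i^j$, and average over the triples $(\tau_b,\kappa_b,g_b)$. We obtain a function $\Phi(y,h_n)$, the same for both families, which is bounded by $3$ and $3$-Lipschitz in $y$. The replacement with $y=y_n$ changes nothing if $N_J\le r$. Hence
\[
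|E\Psi-E\Phi(y_n,h_n)|\le6P(N_J>r)\le6L^{-14}.
\]

For the first family, the supremum of $E\Phi(y_n,h_n)$ is $u_0(0,\emptyset)$, where $u_n=\Phi$ and
\[
u_{t-1}(y,h)=\max_aE\,u_t\big(y+F(h)X/\sqrt n,\ (h,a,v,\ell)\big).
\]
Here $X\sim\mu_a$ is independent of the marks $v,\ell$. Define $u'_t$ in the same way with $\mu'_a$. All these functions are $3$-Lipschitz in $y$.

Following \cite{Kry}, let $u_t^\varepsilon$ be the convolution of $u_t$, in $y$, with $N(0,\varepsilon^2I)$. Then
\[
|u_t^\varepsilon-u_t|\le3\varepsilon\sqrt{rJ},\qquad[u_t^\varepsilon]_3\le C\varepsilon^{-2}.
\]
An average of maxima dominates the maximum of the averages, so $u^\varepsilon$ satisfies the recursion with ``$\ge$'' in place of ``$=$''. The laws $\mu_a$ and $\mu'_a$ have the same mean and covariance. Exchanging them in the recursion for $u^\varepsilon$ therefore costs at most $CJ^{3/2}\varepsilon^{-2}n^{-3/2}$ per step. Backward induction gives
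\[
u_0'\le u_0+6\varepsilon\sqrt{rJ}+CJ^{3/2}\varepsilon^{-2}n^{-1/2}.
\]
Take $\varepsilon=n^{-1/6}$. Since $L^{14}\le r\le n^{1/6}$ and $J\le L$, the error is at most $CJ^{3/2}n^{-1/12}\le C/L$. The reverse inequality follows by symmetry.
\end{proof}

Estimate (\ref{eq-Psi}) and Lemma \ref{lem-fin} give (\ref{eq-goal}). This proves Theorem \ref{thm-clt}.

\medskip

The theorem also yields a statement about ordinary martingales, in which the total conditional covariance need not be close to any deterministic matrix.

\begin{corollary}
Let $\Gamma$ be a convex compact subset of the convex hull of $K$ positive semidefinite matrices of trace at most one. Let $X_1,\dots,X_n$ be martingale differences in $\R^d$, with conditional covariances in $\Gamma$ and $E_{t-1}|X_t|^3\le3$. Then one of the probability measures $\nu$ that represent the $G$-normal distribution satisfies
\[
\sup_{\varphi\in\TT_n}\Big|E\varphi(S_n/\sqrt n)-\int\varphi\,d\nu\Big|\le C\gamma(n,K).
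\]
\end{corollary}

\begin{proof}
Let $\Theta$ consist of all centered laws with covariance in $\Gamma$ and third moment at most $3$. It contains $N(0,\Sigma)$ for each $\Sigma\in\Gamma$. By Proposition \ref{prop-dp} and Theorem \ref{thm-clt},
\[
\sup_{\varphi\in\TT_n}\min_\nu\Big(E\varphi(S_n/\sqrt n)-\int\varphi\,d\nu\Big)\le C\gamma(n,K).
\]
The class $\TT_n$ is convex and symmetric, and $\nu$ ranges over a convex, weakly compact set. The minimax theorem completes the proof.
\end{proof}

\section{Optimality of the rate}

\begin{theorem}\label{thm-low}
Let $n\ge C$ and $K\ge n^2$. There is a sublinear distribution on $\R^d$, with $d\le n^2+K$, generated by at most $K$ centered laws on the unit ball, all with diagonal covariance, such that
\[
\EE[\varphi(S_n/\sqrt n)]-\widetilde\EE[\varphi(\xi)]\ge c\,\gamma(n,K)
\]
for some $\varphi\in\TT_n\cap C_c^\infty$. For some $\varphi\in\TT$, the difference is at least $c\,\gamma(n,K)^{3/2}$.
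\end{theorem}

\begin{proof}
We construct a strategy that ends, with probability at least $1/2$, exactly in a well separated set that the $G$-normal vector hardly approaches.

\emph{Parameters and codes.} Put
\[
\ell=\lfloor\log_2(K/n)\rfloor,\qquad J=1+\Big\lceil\frac{\log n}{\log(\ell/8)}\Big\rceil,\qquad n_0=\Big\lfloor\frac n{100J}\Big\rfloor .
\]
Since $K/n\ge(Kn)^{1/3}$, we have $J\le C/\gamma(n,K)$ and $J\le\log n$ for large $n$. Define
\[
N_1=12n_0,\qquad N_{j+1}=\lceil4N_j/\ell\rceil .
\]
Then $N_{j+1}\le\max\{1,8N_j/\ell\}$. Hence $N_j\le12n_0$ for all $j$, and $N_J=1$.

Consider words of length $N$ over an alphabet of $2^\ell$ symbols. At most $2^N2^{\ell N/2}$ words differ from a given one in fewer than $N/2$ places. The greedy (Gilbert--Varshamov) construction therefore gives at least $2^{\ell N/4}$ words, any two of which differ in at least $N/2$ places. We call such a set a code of length $N$.

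Let $\mathcal S_0$ be the set of vectors in $\R^{n^2}$ with $n_0$ entries equal to $\pm1$ and all others zero. We have $|\mathcal S_0|\le(2n^2)^{n_0}\le2^{3n_0\ell}$. So we can fix injections $c^1$ from $\mathcal S_0$ into a code of length $N_1$, and $c^{j+1}$ from $\{\pm1\}^{N_j}$ into a code of length $N_{j+1}$, for $1\le j<J$.

\emph{The laws.} Take an orthonormal basis consisting of $e_1,\dots,e_{n^2}$ and vectors $e_{j,i,\sigma}$, where $j\le J$, $i\le N_j$ and $\sigma$ is a symbol. The laws are
\begin{itemize}
\item the uniform law $\mu_0$ on $\{\pm e_1,\dots,\pm e_{n^2}\}$;
\item the uniform law on $\{\pm e_{j,i,\sigma}\}$, for each $(j,i,\sigma)$;
\item the point mass at zero.
\end{itemize}
There are at most $2+12Jn_02^\ell\le K$ of them.

\emph{The strategy.} Use $\mu_0$ for $n_0$ steps. With probability at least $1-10^{-4}$, the sum is a point $x\in\mathcal S_0$. If it is not, use the point mass from then on. Otherwise put $s^0=x$, and carry out the following stages for $j=1,\dots,J$.

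Let $h_j=\lceil\sqrt{n_0/N_j}\rceil$, and let $(\sigma_1,\dots,\sigma_{N_j})=c^j(s^{j-1})$. For each $i\le N_j$ in turn, run the simple random walk along $e_{j,i,\sigma_i}$ until it reaches $\pm h_j$. Let $s^j\in\{\pm1\}^{N_j}$ be the list of the signs obtained. After stage $J$, use the point mass.

Stage $j$ has expected duration $N_jh_j^2$, and
\[
n_0\le N_jh_j^2\le2n_0+2N_j\le26n_0 .
\]
The expected total duration is at most $27Jn_0\le0.27n$. By Markov's inequality, all stages are completed within $n$ steps with probability at least $1/2$.

\emph{Separation.} Let $\mathcal S$ be the set of the final sums, divided by $\sqrt n$, over all outcomes $(s^0,\dots,s^J)$. Put $\rho=\sqrt{n_0/n}$. Distinct points of $\mathcal S$ are at distance at least $\rho$.

Indeed, suppose that two outcomes differ in $s^{j-1}$ for some $j\le J$. Their codewords at stage $j$ differ in at least $N_j/2$ places. Each such place contributes $2h_j^2/n$ to the squared distance, and the total is at least $\rho^2$. If the outcomes differ only in the single sign $s^J$, the distance is $2h_J/\sqrt n\ge\rho$.

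\emph{The test function.} Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Let
\[
\varphi(z)=\alpha\rho^2\sum_{s\in\mathcal S}\chi\big(16|z-s|^2/\rho^2\big).
\]
The terms have disjoint supports. For a small absolute constant $\alpha$, we therefore have $[\varphi]_k\le\rho^{2-k}$ for $0\le k\le3$. As $1/\rho\le C\sqrt J\le\log n$, it follows that $\varphi\in\TT_n$ and $\rho\varphi\in\TT$. By Proposition \ref{prop-dp},
\[
\EE[\varphi(S_n/\sqrt n)]\ge\alpha\rho^2/2 .
\]

If $\varphi(z)\ne0$, then some $n_0$ of the first $n^2$ coordinates of $z$ form a vector of norm at least $3\rho/4$. Consequently
\[
\sum_{i\le n^2}z_i^4\ge\frac{(3\rho/4)^4}{n_0}=\Big(\frac34\Big)^4\frac{n_0}{n^2}.
\]
Each of the first $n^2$ coordinates of $\xi$ has upper variance $n^{-2}$, so $\widetilde\EE[\sum_{i\le n^2}\xi_i^4]\le3n^{-2}$. Thus
\[
\widetilde\EE[\varphi(\xi)]\le10\alpha\rho^2/n_0\le\alpha\rho^2/4 .
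\]
Since $\rho^2\ge c/J\ge c\,\gamma(n,K)$, both assertions follow.
\end{proof}

\begin{corollary}
Consider convergence in the CLT, uniformly over $\varphi\in\TT$.

\textbf{(a)} It holds uniformly over all dimensions and all distributions of complexity at most $K_n$ if and only if $\log K_n\le n^{o(1)}$.

\textbf{(b)} It holds uniformly over all centered distributions on $\R^{d_n}$ with uncorrelated coordinates, $\EE[|X_1|^2]\le1$ and $\EE[|X_1|^3]\le3$ if and only if $\log d_n\le n^{o(1)}$. For $n\ge C$ and $d\ge n^3$, the worst error over these distributions and over $\TT_n$ has exact order $\min\{1,\log\log d/\log n\}$.
\end{corollary}

\begin{proof}
Part (a) combines Theorems \ref{thm-clt} and \ref{thm-low}. For (b), use Remark \ref{rem-diag} for the upper bound and Theorem \ref{thm-low} with $K=d-n^2$ for the lower bound.
\end{proof}

\begin{remark}
With unrestricted covariances, the error is bounded away from zero already for $d=2n^2$. Take $n_0=\lfloor n/100\rfloor$. Since $|\mathcal S_0|\le e^{Cn\log n}$, a second copy of $\R^{n^2}$ contains unit vectors $f_x$, $x\in\mathcal S_0$, with $|f_x\cdot f_{x'}|\le1/2$ for $x\ne x'$. After reaching $x$, run one simple random walk along $f_x$ until it reaches $\pm\lceil\sqrt{n_0}\rceil$. The normalized final points are again $\rho$-separated, now with $\rho\ge c$. The rest of the proof is unchanged.
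\end{remark}

\section{Families with few laws}

The logarithmic rate requires many laws. For a fixed finite family, the rate is polynomial in every dimension.

\begin{theorem}\label{thm-few}
Let $\Theta$ be the convex hull of centered laws $\mu_1,\dots,\mu_K$ on $\R^d$, with second moments at most $1$ and third moments at most $3$. Then
\[
\sup_{\varphi\in\TT}\big|\EE[\varphi(S_n/\sqrt n)]-\widetilde\EE[\varphi(\xi)]\big|\le C\sqrt K\,n^{-1/22}.
\]
\end{theorem}

\begin{proof}
Let $m=\lfloor n^{1/11}\rfloor$. We may assume that $K<m$. At a cost of $C\sqrt{m/n}$, we may also replace $n$ by the largest multiple $mp\le n$. Let $V_m$ be the best value over strategies whose action is constant on each of $m$ consecutive packets of $p$ steps. We claim that
\begin{equation}\label{eq-pack}
V_m\le\EE[\varphi(S_n/\sqrt n)]\le V_m+2\sqrt{K/m}.
\end{equation}
Run an optimal strategy for $(m-K)p$ steps. Take its increments of law $\mu_k$ from a queue, which is refilled with a fresh packet whenever one is needed. At most $m$ packets are opened, each chosen in view of the earlier ones. Now use up the queues, opening further packets until there are $m$ in all. The final sum is that of a packet strategy. Both it and the original sum differ from the sum of the first $(m-K)p$ increments by a martingale with $Kp$ steps. This proves (\ref{eq-pack}).

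Let $\Sigma^k$ be the covariance of $\mu_k$. Apply (\ref{eq-pack}) to the laws $N(0,\Sigma^k)$, and let the number of steps tend to infinity with $m$ fixed. By Peng's CLT \cite{P08,P19}, $\widetilde\EE[\varphi(\xi)]$ is within $2\sqrt{K/m}$ of the value $V'_m$ for $m$ Gaussian packets $Z_k\sim N(0,\Sigma^k/m)$.

To compare $V_m$ and $V'_m$, we smooth the maximum as in \cite{Chat,CCK}. Put $\theta=m^{-3/2}$, $w_0=\varphi$ and
\[
w_{i+1}=\theta\log\sum_ke^{f_k/\theta},\qquad f_k(x)=Ew_i(x+Z_k).
\]
Along any line, with moments in $k$ taken under weights proportional to $e^{f_k/\theta}$,
\begin{gather*}
w_{i+1}'=Ef',\qquad w_{i+1}''=Ef''+\theta^{-1}\operatorname{Var}f',\\
w_{i+1}'''=Ef'''+3\theta^{-1}\operatorname{Cov}(f',f'')+\theta^{-2}E(f'-Ef')^3 .
\end{gather*}
Hence $[w_i]_1\le1$, $[w_i]_2\le1+i/\theta$ and $[w_i]_3\le Cm^2/\theta^2=Cm^5$ for $i\le m$. Each smoothing changes the maximum by at most $\theta\log K$. By Lindeberg's method, replacing $Z_k$ by a normalized packet of law $\mu_k$ changes $f_k$ by at most $Cpn^{-3/2}m^5$. Thus both $V_m$ and $V'_m$ are within
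\[
m\theta\log K+Cm^5n^{-1/2}\le C\sqrt{K/m}
\]
of $w_m(0)$.
\end{proof}

\begin{remark}
The threshold for convergence is exact, and so is the rate over $\TT_n$ when $K\ge n^2$. Two finer questions are not settled here. Over the smaller class $\TT$, our bounds place the worst error between $c\gamma^{3/2}$ and $C\gamma$. We also locate the change from polynomial to logarithmic rates only between $K=n^{1/11}$ and $K=n^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO} Belloni, A. and Oliveira, R.I. (2018) A high dimensional central limit theorem for martingales, with applications to context tree models, arXiv:1809.02741.

\bibitem{BJKL} Blessing, J., Jiang, L., Kupper, M. and Liang, G. (2023) Convergence rates for Chernoff-type approximations of convex monotone semigroups, arXiv:2310.09830.

\bibitem{Cat} Catoni, O. (2012) Challenging the empirical mean and empirical variance: a deviation study, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{48}, 1148--1185.

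\bibitem{CMU} Cattaneo, M.D., Masini, R.P. and Underwood, W.G. (2022) Yurinskii's coupling for martingales, arXiv:2210.00362.

\bibitem{Chat} Chatterjee, S. (2005) A simple invariance theorem, arXiv:math/0508213.

\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Kato, K. (2013) Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors, \emph{Ann. Statist.} \textbf{41}, 2786--2819.

\bibitem{DHP} Denis, L., Hu, M. and Peng, S. (2011) Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, \emph{Potential Anal.} \textbf{34}, 139--161.

\bibitem{FPSS} Fang, X., Peng, S., Shao, Q.-M. and Song, Y. (2019) Limit theorems with rate of convergence under sublinear expectations, \emph{Bernoulli} \textbf{25}, 2564--2596.

\bibitem{HL} Huang, S. and Liang, G. (2019) A monotone scheme for $G$-equations with application to the explicit convergence rate of robust central limit theorem, arXiv:1904.07184.

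\bibitem{Kry} Krylov, N.V. (2020) On Shige Peng's central limit theorem, \emph{Stochastic Process. Appl.} \textbf{130}, 1426--1434.

\bibitem{P07} Peng, S. (2007) Law of large numbers and central limit theorem under nonlinear expectations, arXiv:math/0702358.

\bibitem{P08} Peng, S. (2008) A new central limit theorem under sublinear expectations, arXiv:0803.2656.

\bibitem{P19} Peng, S. (2019) \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}, Springer.

\bibitem{RZ} Russo, D. and Zou, J. (2020) How much does your data exploration overfit? Controlling bias via information usage, \emph{IEEE Trans. Inform. Theory} \textbf{66}, 302--323.

\bibitem{Sey} Seyoum, N. (2026) Exponential concentration inequalities for independent random vectors under sublinear expectations, arXiv:2602.21465.

\bibitem{Song} Song, Y. (2020) Normal approximation by Stein's method under sublinear expectations, \emph{Stochastic Process. Appl.} \textbf{130}, 2838--2850.

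\bibitem{Song26} Song, Y. (2026) A Berry--Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem, arXiv:2610.15419.

\bibitem{Tao} Tao, T. (2006) Szemer\'edi's regularity lemma revisited, \emph{Contrib. Discrete Math.} \textbf{1}, 8--28.

\bibitem{Tropp} Tropp, J.A. (2012) User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} \textbf{12}, 389--434.

\end{thebibliography}
\end{document}
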